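\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\Ga}{\mathcal G_\alpha}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Extremal coherent systems on curves in K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth curve of genus $g$ which generates the Picard group of a K3 surface. For an explicit set of slopes $\mu$ we determine the maximum of $h^0(E)/\rk E$ over all semistable bundles $E$ of slope $\mu$ and arbitrary rank. It equals $1+\mu^2/(4g-4)$ for a proportion of slopes which tends to one as $g$ grows, and for more than $70\%$ of the slopes between $6$ and $14$ on a very general curve of genus $11$. We also describe the extremal bundles. In minimal rank they form moduli spaces of coherent systems which are K3 surfaces or points, and these spaces are permuted by the dual span construction.
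\end{abstract}

\maketitle

\section*{Introduction}

A coherent system of type $(n,d,k)$ on a curve $C$ consists of a bundle of rank $n$ and degree $d$ and of a $k$-dimensional space of its sections. For each $\alpha>0$ the $\alpha$-stable ones have a moduli space $\Ga(n,d,k)$ (\cite{KN}, \cite{BGMN}), and the first problem of the theory is to decide when this space is non-empty. For $k=n+1$ the dual span construction of Butler (\cite{Bu}) turns the problem into one about line bundles. It was used on Petri curves in \cite{BBN}, and on curves of compact type by Brivio and Favale in \cite{BF}.

For larger $k$ there is no such reduction. When $\alpha$ is small the underlying bundle is semistable, so one is led to the function
$$\lambda_C(\mu)=\sup\Big\{\frac{h^0(E)}{\rk E}\ \Big|\ E\text{ semistable of slope }\mu\Big\},\qquad \mu\in\mathbb Q,$$
whose graph is the upper boundary of the \emph{Brill--Noether map} of $C$. Its determination is a long-standing open problem, see \cite{N}. The same function governs Bridgeland stability for coherent systems (\cite{FN}) and enters Bogomolov--Gieseker inequalities on Calabi--Yau threefolds (\cite{Li}, \cite{FKLR}).

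The answer is known for $\mu\le 2$ (\cite{BGN}, \cite{Me}). Beyond this range there are existence results below the curve $\lambda(\lambda-\mu+g-1)=g-1$ predicted by the expected dimension (\cite{T}), examples above it (\cite{LMN}) and partial pictures in low genus (\cite{LN}). A natural testing ground is given by the curves which generate the Picard group of a K3 surface $S$. They are Brill--Noether general (\cite{La}), and for $g\le 9$ and $g=11$ they include the very general curve (\cite{Mu2}, \cite{MM}). For these curves Feyzbakhsh and Li (\cite{FL}) proved that
$$\lambda_C(\mu)\le 1+\frac{g\,\mu^2}{4(g-1)^2}+\frac1g\qquad (0\le\mu\le g-1).$$
Moreover, for particular ranks and degrees, Brill--Noether loci of $C$ have been identified with moduli spaces of sheaves on $S$. This is Mukai's program, see \cite{Mu3}, \cite{ABS}, \cite{F1}, \cite{F2} and \cite{CLW}.

Here we compute $\lambda_C(\mu)$ exactly on a large set of slopes. Put $m=g-1$. Let $v=(r,c,s)$ be a primitive Mukai vector on $S$ such that
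$$r>0,\qquad \eps:=rs-mc^2\in\{0,1\},\qquad mc>r+s,$$
and let $M(v)$ be the moduli space of semistable sheaves with vector $v$. We attach to $v$ a plane quadrilateral, and we call $v$ \emph{exposed} if no vector of square $-2$ projects into it, except to its vertices (Definition \ref{def:exposed}). This is an elementary condition on the integers $m,r,c,s$. Our main result is proved in Theorem \ref{thm:bound}.

\begin{thmA}
Let $C$ be a smooth curve of genus $g$ generating the Picard group of a K3 surface. If $v=(r,c,s)$ is exposed and $\mu=(2g-2)c/r$, then
$$\lambda_C(\mu)=\frac{r+s}{r}=1+\frac{\mu^2}{4g-4}+\frac{\eps}{r^2}.$$
The supremum is attained by the restrictions $F|_C$ with $F\in M(v)$, which are stable bundles.
\end{thmA}

We then turn to the case of equality. The following statement collects Theorems \ref{thm:equality} and \ref{thm:moduli}.

\begin{thmB}
In the situation of Theorem A, put $d=(2g-2)c$.
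\begin{enumerate}
\item Every semistable bundle attaining the bound is an iterated extension of bundles $F|_C$ with $F\in M(v)$.
\item For every $\alpha>0$, restriction identifies $M(v)$ with a connected component of $\Ga(r,d,r+s)_{\rm red}$, and with the whole of it if $\alpha$ is small. This component is a K3 surface if $\eps=0$ and a point if $\eps=1$.
\item The vector $(s,c,r)$ is exposed too, and the dual span is an isomorphism between the two corresponding components.
\end{enumerate}
\end{thmB}

Each rational slope $\mu$ comes from a unique primitive vector with $r>0$ and $\eps=0$. We say that $\mu$ is exposed if this vector is. In Propositions \ref{prop:large}, \ref{prop:eleven} and \ref{prop:small} we measure the range of our results, ordering the rational numbers $\mu/(2g-2)$ by their denominators.

\begin{thmC}\leavevmode
\begin{enumerate}
\item Fix $0<\eta<1/2$. Among the slopes with $\eta\le\mu/(2g-2)\le1-\eta$, the exposed ones have density $1-O_\eta(\log g/g)$.
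\item On a very general curve of genus $11$ we have $\lambda_C(\mu)=1+\mu^2/40$ for a set of slopes of density greater than $0.7$ in $[6,14]$.
\item On every smooth curve of genus $6,7,8,9$ or $11$ we have $\lambda_C(\mu)\ge1+\mu^2/(4g-4)$, and the expected bound is exceeded, for a set of slopes of positive density in some interval.
\end{enumerate}
\end{thmC}

We do not determine $\lambda_C$ at slopes which carry no exposed vector, and we do not claim that exposed slopes exist in every genus.

The proofs use wall-crossing on $S$, following the strategy of \cite{Ba}, \cite{F1} and \cite{FL}. The new point is to keep track of the vectors of square $-2$ of all ranks. They turn out to be the only source of error in the estimate, and only those in one quadrilateral matter.

Section 1 collects what we need on stability conditions, and Section 2 introduces exposed vectors. In Section 3 we study restrictions to $C$. Theorems A, B and C are proved in Sections 4, 5 and 6 respectively.

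\section{Mukai vectors and stability conditions}

Let $S$ be a complex K3 surface with $\operatorname{Pic}(S)=\Z H$, where $H$ is ample and $H^2=2m$. Let $C\in|H|$ be a smooth curve; its genus is $g=m+1$. We write the Mukai vector of $G\in D^b(S)$ as $v(G)=(r,c,s)$, where $r=\rk G$, $c_1(G)=cH$ and $s=\chi(G)-r$. Thus $v^2=2mc^2-2rs$. The slope of a sheaf on $S$ is $c/r$. A bundle of rank $n$ and degree $d$ on $C$, regarded as a sheaf on $S$, has Mukai vector $(0,n,d-nm)$.

For $r\ne0$ put $p(v)=(c/r,s/r)\in\R^2$. The \emph{height} of a point $(x,y)$ is $y-mx^2$, and $\Omega$ denotes the convex open set of points of positive height. We have $v^2<0$ if and only if $r\neq0$ and $p(v)\in\Omega$. A \emph{root point} is a point $p(v)$ with $v\in\Z^3$ and $v^2=-2$. A reduced fraction $b/q$ is the abscissa of a root point if and only if $q$ divides $mb^2+1$. This point is then unique and has height $1/q^2$. Tensoring by $\OO_S(H)$ and dualizing act on the plane by
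\begin{equation}\label{eq:affine}
(x,y)\mapsto(x+1,\,y+2mx+m),\qquad (x,y)\mapsto(-x,y).
\end{equation}
Both maps preserve heights and root points.

Let $U\subset\Omega$ be the open set of points which are neither equal to nor vertically below a root point. For $x\in\R$, let $\A_x$ be the abelian category of complexes $G$ with cohomology in degrees $-1$ and $0$ such that $\mathcal H^{-1}(G)$ is torsion free with Harder--Narasimhan slopes $\le x$, and $\mathcal H^0(G)$ modulo torsion has Harder--Narasimhan slopes $>x$. For $z=(x,y)\in U$ put
$$Z_z(r,c,s)=yr-s+i(c-xr),\qquad \nu_z(r,c,s)=\frac{s-yr}{c-xr},$$
with $\nu_z=+\infty$ when $c=xr$. The kernel of $Z_z$ is spanned by $(1,x,y)$, and $\nu_z(v)$ is the slope of the line joining $z$ to $p(v)$. We will use the following known facts.

\begin{enumerate}
\item[(S1)] The pairs $\sigma_z=(\A_x,Z_z)$, $z\in U$, form a continuous family of Bridgeland stability conditions. For a given object, stability is an open condition on $z$ and semistability is a closed one. Semistable objects have finite filtrations with stable factors of the same phase (\cite[\S\S6--11]{Br}).
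\item[(S2)] The $\sigma_z$-stable objects of phase $1$ are the skyscraper sheaves and the objects $F[1]$, with $F$ a slope-stable bundle of slope $x$. They have no non-zero proper subobjects in $\A_x$ (\cite[Lemma 10.1]{Br}, \cite{H1}). The category $\A_0$ is noetherian (\cite[\S6]{MS}).
\item[(S3)] If $G\in\A_x$ and $\End(G)=\mathbb C$, then $v(G)^2\ge-2$, by Serre duality. If $G$ is $\sigma_z$-stable and $v(G)^2\le0$, then $v(G)$ is primitive (\cite[Lemmas 7.1 and 7.2]{BM}).
\item[(S4)] If $v$ is primitive, $r>0$ and $v^2\ge-2$, the projective moduli space $M(v)$ of Gieseker semistable sheaves is non-empty. If all of these sheaves are stable, it is a point for $v^2=-2$ and a K3 surface for $v^2=0$ (\cite{Mu1}, \cite[Chapter 10]{H2}).
\end{enumerate}

The next two lemmas are variants of standard arguments; for the first one compare \cite{LZ}.

\begin{lemma}\label{lem:segment}
Let $I\subset U$ be a segment of slope $a\in\R$, and let $\theta\in(0,1)$ be the phase of $i-a$. For $G\in D^b(S)$, the part of its $\sigma_z$-Harder--Narasimhan filtration with phases $>\theta$ does not depend on $z\in I$. The same holds for the part with phases $\ge\theta$.
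\end{lemma}

\begin{proof}
If $I$ lies on the line $y=ax+b$, then for $z\in I$ we have
$$Z_z(r,c,s)=-(s-ac-br)+(i-a)(c-xr).$$
So the condition $Z_z(v)\in\R(i-a)$ does not depend on $z\in I$. Fix $z_0\in I$ and refine the Harder--Narasimhan filtration of $G$ at $z_0$ to one with stable factors. For $z\in I$ near $z_0$ these factors are still stable. Those of phase $\theta$ keep their phase, and the others stay on the same side of $\theta$. Hence both parts are locally constant on $I$.
\end{proof}

\begin{lemma}\label{lem:nowall}
Let $v$ be primitive with $r>0$ and $v^2\in\{0,-2\}$. Let $W\subset U$ be a connected set such that, for each $z\in W$, the open segment from $z$ to $p(v)$ contains no root point.
\begin{enumerate}
\item If $z\in W$ and $G$ is $\sigma_z$-semistable with $v(G)=jv$, $j>0$, then its stable factors have vector $v$.
\item An object with vector $\pm v$ which is semistable at one point of $W$ is stable at all of them.
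\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z=(x,y)$. The stable factors have vectors $w_i=a_iv+b_i(1,x,y)$, with $a_i>0$ and $\sum b_i=0$. If $b_i>0$, then $p(w_i)$ lies on the open segment from $z$ to $p(v)$, hence in $\Omega$. By (S3) it is a root point, against the hypothesis. So all the $b_i$ vanish, and $w_i=v$ by (S3).

(2) By (1), stability and semistability of this object agree on $W$. So its stable locus is open and closed in $W$.
\end{proof}

\section{Exposed Mukai vectors}

We say that a primitive vector $v=(r,c,s)$ is \emph{admissible} if
$$r>0,\qquad \eps:=rs-mc^2\in\{0,1\},\qquad \ell:=mc-r-s>0.$$
We put $t=c/r$, $c'=r-c$ and $s'=s-2mc+mr$. Then
\begin{equation}\label{eq:ident}
rs'=mc'^2+\eps,\qquad r\ell=mcc'-r^2-\eps.
\end{equation}
In particular $c,c',s,s'$ are positive, $0<t<1$ and $mt(1-t)>1$. We define
$$v^D=(s,c,r),\qquad v^K=(r,c',s'),\qquad v^\dagger=(v^K)^D=(s',c',r).$$
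The maps $D$ and $K$ correspond to the dual span and to Serre duality on $C$. They are linear involutions of $\Z^3$ of determinant $-1$ which preserve $v^2$ and $\ell$. Hence they preserve admissibility.

Let $o=(1,0,1)$ and $o_1=o^K=(1,1,m+1)$ be the vectors of $\OO_S$ and $\OO_S(H)$. We consider the points
$$O=p(o),\quad O_1=p(o_1),\quad P=p(v),\quad P^\dagger=p(v^\dagger),\quad P'=p(r,-c',s').$$
If $v(F)=v$, then $P'$ is the point of $F(-H)$. From \eqref{eq:ident} we get
$$\det(o,v^\dagger,v)=r\ell+2\eps>0,\qquad \det(o,v,o_1)=\ell+2r>0.$$
The same formulas, applied to $v^\dagger$, give $\det(o,v^\dagger,o_1)>0$ and $\det(v^\dagger,v,o_1)=\det(v^{\dagger\dagger},v^\dagger,o)>0$. Therefore $O,P^\dagger,P,O_1$ are the vertices of a convex quadrilateral, in counterclockwise order. We denote this closed quadrilateral by $Q(v)$.

The segment $P'P$ has slope $m(2t-1)$. It meets the axis $x=0$ at the ordinate $mt(1-t)+\eps/r^2$, so strictly above $O$. Let $\Delta(v)$ be the set of points with $t-1\le x\le t$ which lie on or above $P'P$.

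\begin{definition}\label{def:exposed}
An admissible vector $v$ is \emph{exposed} if every root point in $Q(v)$ is a vertex of $Q(v)$. It is \emph{free} if every root point in $\Delta(v)$ is equal to $P$ or $P'$.
\end{definition}

\begin{lemma}\label{lem:exposed}
Let $v$ be exposed.
\begin{enumerate}
\item A root point with $t-1\le x\le t$ which lies on or above the broken line $P'OP$ is one of $P'$, $O$, $P$. In particular $v$ is free.
\item The vectors $v^K$ and $v^D$ are exposed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Root points have height at most $1$, so none of them lies strictly above the segment $OO_1$. Hence a root point on or above the broken line $OPO_1$ lies in the triangle $OPO_1$, and it is one of its vertices. It remains to note that the first map in \eqref{eq:affine} takes $P'O$ to $PO_1$.

(2) Write $[a,b,e]$ for the triangle with vertices $p(a),p(b),p(e)$, and call it empty if its root points are among its vertices. A vector $v$ is exposed if and only if $T(v)=[o,v,o_1]$ and $T'(v)=[o,v^\dagger,v]$ are empty. Now $K$ takes $T(v)$ to $T(v^K)$, and $D$ takes $T'(v)$ to $T'(v^K)$. So $v^K$ is exposed. The other diagonal cuts $Q(v)$ into $T(v^\dagger)$ and $[v^\dagger,v,o_1]$, and $\dagger$ takes the latter triangle to $T'(v^\dagger)$. So $v^\dagger$ is exposed. Finally, $v^D=(v^K)^\dagger$.
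\end{proof}

\section{Restriction of stable bundles to the curve}

In this section $v$ is free, so that $\Delta^\circ=\Delta(v)\setminus\{P,P'\}$ is a convex subset of $U$. We put $a=m(2t-1)$. A bundle on $C$ belongs to every $\A_x$, and if its slope is $\mu$ then $\nu_z=\mu-m$ for every $z$. In particular $\nu_z=a$ when $\mu=2mt$.

The argument for the following result is that of \cite[Lemma 3.1]{FL}.

\begin{proposition}\label{prop:firstwall}
A semistable bundle $E$ on $C$ of slope $2mt$ is $\sigma_z$-semistable for every $z\in\Delta^\circ$.
\end{proposition}

\begin{proof}
Since semistability is closed, we may take $z$ strictly above $P'P$. Let $I\subset\Delta^\circ$ be the segment through $z$ of slope $a$ which lies over $[t-1,t]$. Let $X$ be the part of the Harder--Narasimhan filtration of $E$ on which $\nu_z>a$. We must show that $X=0$.

By Lemma \ref{lem:segment}, both $X$ and $Y=E/X$ belong to $\A_x$ for all $x\in[t-1,t]$. Taking cohomology, we see that $X$ is a sheaf and that there is an exact sequence
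$$0\to N\to X\to E,\qquad N=\mathcal H^{-1}(Y).$$
Suppose that the quotient $\overline X$ of $X$ by its torsion is non-zero. Its slope is $>t$, while $N$ is torsion free of slope $\le t-1$. On the other hand $\overline X/N$ is a subquotient of $E$, so it is annihilated by the equation of $C$. Thus $\overline X(-H)\subset N\subset\overline X$, which gives a contradiction.

Hence $X$ is torsion, $N=0$, and $X$ is a subsheaf of $E$. If it were non-zero, its slope on $C$ would exceed that of $E$.
\end{proof}

\begin{proposition}\label{prop:restriction}
Let $F$ be a torsion free slope-semistable sheaf with $v(F)=v$.
\begin{enumerate}
\item $F$ is a slope-stable bundle.
\item $F|_C$ is stable of rank $r$ and degree $2mc$, and $h^0(F|_C)\ge h^0(F)\ge r+s$.
\item $F$ is determined by $F|_C$, and $\Ext^1(F,F(-H))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
At a point of $\Delta^\circ$ with $x=t$, the object $F[1]$ belongs to $\A_t$ and has phase $1$, so it is semistable. By Lemma \ref{lem:nowall} it is stable on all of $\Delta^\circ$, and (S2) gives (1). Starting from $x=t-1$, we find in the same way that $F(-H)[1]$ is stable on $\Delta^\circ$.

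Now let $z$ lie on the open segment $P'P$. The sequence
\begin{equation}\label{eq:restriction}
0\to F\to F|_C\to F(-H)[1]\to0
\end{equation}
is exact in $\A_x$, and its outer terms are stable with $\nu_z=a$. So $F|_C$ is $\sigma_z$-semistable, with these two non-isomorphic stable factors. This gives (3).

A non-zero subbundle of $F|_C$ is a subobject in $\A_x$, so it has $\nu_z\le a$. If equality holds, its stable factors are among $F$ and $F(-H)[1]$. As its rank on $S$ is zero, both occur, and the subbundle is all of $F|_C$. Hence $F|_C$ is stable. Finally $H^0(F(-H))=H^2(F)=0$ because $0<t<1$, and $\chi(F)=r+s$.
\end{proof}

\section{Global sections of semistable bundles}

From now on $v$ is exposed, and $E$ is a semistable bundle on $C$ of rank $n$ and slope $2mt$. We put $k=h^0(E)$ and $k'=h^1(E)$.

We work in the category $\A=\A_0$, at the limit point $O$, as in \cite{F1} and \cite{Li}. For $G\in\A$ we have $c(G)\ge0$. We put $\delta(G)=s(G)-\rk G$, and $\nu(G)=\delta(G)/c(G)$ if $c(G)>0$. For $y>1$ we write $\sigma_y$ and $\nu_y$ for the stability condition and the slope at $(0,y)$. Letting $y\to1$ shows that $\delta(G)\ge0$ when $c(G)=0$. The slopes of the lines $P'O$ and $OP$ are
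$$\nu^-=\frac{r-s'}{c'}\ <\ \nu^+=\frac{s-r}{c}.$$

\begin{definition}
An object $G\in\A$ satisfies property $(\star)$ if every non-zero subobject $X$ has $c(X)>0$ and $\nu(X)\le\nu^+$, and every quotient $Y$ has $\delta(Y)\ge\nu^-c(Y)$.
\end{definition}

\begin{lemma}\label{lem:slopes}
For $y>1$ close to $1$, every non-zero subobject $X\subset E$ in $\A$ has $\nu_y(X)\le\nu_y(v)$. Moreover $E$ satisfies $(\star)$.
\end{lemma}

\begin{proof}
Let $z=(0,y)$ lie strictly between $O$ and the segment $P'P$. Choose $z'$ on $P'P$ with abscissa in $(0,t)$. By Lemma \ref{lem:exposed}(1) the segment $zz'$ is contained in $U$, and its slope $a'$ is greater than $m(2t-1)$. By Proposition \ref{prop:firstwall}, $E$ has no Harder--Narasimhan factor of slope $>a'$ at $z'$. By Lemma \ref{lem:segment} the same is true at $z$. Letting $z'\to P$ we obtain the first claim.

Choosing instead the abscissa of $z'$ in $(t-1,0)$ and letting $z'\to P'$, we find that every non-zero quotient of $E$ has $\nu_y$ at least equal to the slope of $P'z$. Property $(\star)$ follows by letting $y\to1$.
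\end{proof}

The cone of the evaluation map $H^0(E)\otimes\OO_S\to E$ is an object $G_E\in\A$, with an exact sequence
$$0\to E\to G_E\to H^0(E)\otimes\OO_S[1]\to0.$$
Since $H^1(\OO_S)=0$, we have
\begin{equation}\label{eq:cone}
v(G_E)=(-k,n,-k'),\qquad \Hom(\OO_S[1],G_E)=\Hom(\OO_S,G_E)=0.
\end{equation}

\begin{lemma}\label{lem:cone}
The object $G_E$ satisfies $(\star)$.
\end{lemma}

\begin{proof}
Let $X\subset G_E$. By (S2), $X/(X\cap E)$ is a direct sum of copies of $\OO_S[1]$, on which $c$ and $\delta$ vanish. So $X$ and $X\cap E$ have the same $c$ and $\delta$, and so do $G_E/X$ and $E/(X\cap E)$. If $X\neq0$, then $X\cap E\ne0$ by \eqref{eq:cone}. We conclude by Lemma \ref{lem:slopes}.
\end{proof}

\begin{lemma}\label{lem:filtration}
A non-zero object $G$ satisfying $(\star)$ has a finite filtration whose factors $G_1,\dots,G_l$ satisfy
$$c(G_i)>0,\qquad v(G_i)^2\ge-2,\qquad \nu^+\ge\nu(G_1)\ge\dots\ge\nu(G_l)\ge\nu^-.$$
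Here $G_1\subset G$, and $G/G_1$ satisfies $(\star)$.
\end{lemma}

\begin{proof}
The slopes $\nu$ of the non-zero subobjects of $G$ are bounded above and have denominator at most $c(G)$, so they have a maximum $\nu_1\ge\nu(G)\ge\nu^-$. Among the subobjects of slope $\nu_1$ consider those for which $c$ is least. As $\A$ is noetherian, we can choose one of them, $G_1$, which is maximal for inclusion.

If $G/G_1$ had a non-zero subobject with $c=0$, this would have $\delta\ge0$, and its preimage would contradict the choice of $G_1$. Moreover all non-zero subobjects of $G/G_1$ have slope $\le\nu_1$. So $G/G_1$ satisfies $(\star)$, and we can proceed by induction on $c(G)$.

It remains to show that $v(G_1)^2\ge-2$. Suppose that an endomorphism of $G_1$ has non-zero kernel and non-zero image. Both are subobjects of $G$, so they have $c>0$ and $\nu\le\nu_1$. By additivity both have slope $\nu_1$, against the minimality of $c(G_1)$. Thus the finite-dimensional algebra $\End(G_1)$ has no zero divisors. It is therefore $\mathbb C$, and (S3) applies.
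\end{proof}

\begin{theorem}\label{thm:bound}
We have $k\le n(r+s)/r$. Equality holds for $E=F|_C$ with $F\in M(v)$, and in this case $H^0(F)=H^0(F|_C)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:filtration} to $G_E$. The reflection $\rho(x_1,x_2,x_3)=(-x_3,x_2,-x_1)$ preserves the square, $c$ and $\delta$. Write
$$w_i:=\rho(v(G_i))=a_iv+b_iv^\dagger+e_io .$$
The values of $(c,\delta)$ on $v$, $v^\dagger$ and $o$ are $(c,c\nu^+)$, $(c',c'\nu^-)$ and $(0,0)$. Since $\nu^-\le\nu(G_i)\le\nu^+$, the coefficients $a_i,b_i$ are non-negative and not both zero.

Suppose that $e_i>0$. Then $p(w_i)$ lies in the triangle $OP^\dagger P$ and is not a vertex. It also lies in $\Omega$, because $O\in\Omega$. As $w_i^2\ge-2$, it is a root point. This is impossible since $v$ is exposed. Hence $e_i\le0$ for all $i$.

By \eqref{eq:cone} we have $\sum w_i=(k',n,k)$, and $k-k'=nm(2t-1)=n(s-s')/r$ by Riemann--Roch. Comparing $c$ and $\delta$ we find $\sum a_i=\sum b_i=n/r$. The third coordinate then gives
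\begin{equation}\label{eq:count}
k=\frac nr(r+s)+\sum_i e_i\le\frac nr(r+s).
\end{equation}
The last assertion follows from Proposition \ref{prop:restriction}(2).
\end{proof}

Since $M(v)\neq\emptyset$ and $s/r=mt^2+\eps/r^2$, this proves Theorem A.

\section{Moduli spaces of extremal coherent systems}

We keep the notation of the previous section.

\begin{theorem}\label{thm:equality}
If $k=n(r+s)/r$, then $E$ is an iterated extension of bundles $F|_C$ with $F\in M(v)$. In particular $r$ divides $n$.
\end{theorem}

\begin{proof}
By \eqref{eq:count} all the $e_i$ vanish. The open segment $P^\dagger P$ lies in $\Omega$ and contains no root point, so each $w_i$ is a multiple of $v$ or of $v^\dagger$. As $\sum a_i>0$ and $G_1$ has the largest slope, $w_1=jv$ for some integer $j\ge1$. In other words
$$v(G_1)=jv-j(r+s)\,o.$$
Let $X=G_1\cap E$. Then $G_1/X\simeq\OO_S[1]^{\oplus h}$ for some $h$, and
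$$v(X)=jv+e\,o,\qquad e=h-j(r+s).$$

We claim that $e=0$. We have $\nu_y(X)=\nu_y(v)+e(1-y)/(jc)$, so Lemma \ref{lem:slopes} gives $e\ge0$. For the other inequality, note that neither $G_1$ nor $G_E/G_1$ has a non-zero subobject with $c=0$. So neither receives a non-zero map from $\OO_S[1]$. With \eqref{eq:cone} this gives
$$\Hom(\OO_S[1],G_1)=\Ext^1(\OO_S[1],G_1)=0.$$
By Serre duality and Riemann--Roch, $\dim\Hom(G_1,\OO_S[1])=-\chi(G_1)=j(r+s)$. Hence $h\le j(r+s)$, and the claim follows.

Thus $v(X)=jv$, and by Lemma \ref{lem:slopes} the object $X$ is $\sigma_y$-semistable for $y$ close to $1$. Let $W$ be the set of points with $0\le x\le t$ strictly above $OP$. By Lemma \ref{lem:exposed}(1), Lemma \ref{lem:nowall} applies to $W$. So $X$ has a subobject $F$ with vector $v$ which is stable on all of $W$. Applying (S2) at a point with $x=t$, we see that $F$ is a shift of a slope-stable bundle of slope $t>0$. Since $F\in\A_0$, the shift is zero, and $F\in M(v)$.

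The non-zero map $F\to E$ factors through $F|_C$, which is stable of the same slope as $E$. So $F|_C$ is a subbundle of $E$, and $E/F|_C$ is zero or semistable of the same slope. It has at least $k-(r+s)$ independent sections, so it attains the bound too. We conclude by induction on $n$.
\end{proof}

Recall that the \emph{dual span} of a generated coherent system $(E,V)$ is the pair $(N^\vee,V^\vee)$, where $N$ is the kernel of $V\otimes\OO_C\to E$.

\begin{proposition}\label{prop:dualspan}
Every $F\in M(v)$ is globally generated, and the kernel $N_F$ of $H^0(F)\otimes\OO_S\to F$ satisfies $N_F^\vee\in M(v^D)$.
\end{proposition}

\begin{proof}
Let $E=F|_C$. By Theorem \ref{thm:bound} we have $H^0(F)=H^0(E)$. By \eqref{eq:restriction}, the cone of $H^0(F)\otimes\OO_S\to F$ is a subobject of $G_E$ in $\A$. Hence so is $N_F[1]$.

Let $N'\subset N_F$ be a saturated slope-stable subsheaf of maximal slope, and let $(x,y)=p(v(N'))$. Then $N'[1]\subset N_F[1]$, so Lemma \ref{lem:cone} gives $x<0$ and $y\ge1+\nu^+x$. The line $y=1+\nu^+x$ joins $O$ to $p(s,-c,r)$. If $x>-c/s$, then $(x,y)\in\Omega$, and it is a root point because $N'$ is simple. Then $(-x,y)$ is a root point on or above the open segment from $O$ to $p(v^D)$. This contradicts Lemma \ref{lem:exposed}. So the maximal slope of $N_F$ is at most $-c/s$.

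Let the image of the evaluation map have rank $r_0$ and first Chern class $c_0H$. What we have just proved and the stability of $F$ give
$$(r+s-r_0)\frac cs\le c_0\le r_0\frac cr .$$
Hence $r_0=r$ and $c_0=c$. So the cokernel has finite length $l$, and $N_F$ is slope-semistable with vector $(s,-c,r+l)$. For every $y>r/s$ the point $z=(-c/s,y)$ lies in $U$, again by Lemma \ref{lem:exposed}, and $N_F[1]\in\A_{-c/s}$. Therefore $Z_z(N_F[1])=r+l-ys<0$, and letting $y\to r/s$ gives $l=0$.

Thus $F$ is globally generated and $N_F^\vee$ is a slope-semistable bundle with vector $v^D$. It is stable by Proposition \ref{prop:restriction}.
\end{proof}

\begin{theorem}\label{thm:moduli}
Let $d=2mc$ and $\alpha>0$. The map $F\mapsto(F|_C,H^0(F|_C))$ is an isomorphism of $M(v)$ onto a connected component $X_v$ of $\Ga(r,d,r+s)_{\rm red}$. If $\alpha$ is small there is no other component. The dual span defines an isomorphism $\mathcal D$ which makes the following diagram commute:
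$$\xymatrix@C=55pt{
M(v)\ar[r]^-{F\mapsto N_F^\vee}\ar[d]_{\simeq}& M(v^D)\ar[d]^{\simeq}\\
X_v\ar[r]_-{\mathcal D}& X_{v^D}.}$$
\end{theorem}

\begin{proof}
By Propositions \ref{prop:dualspan} and \ref{prop:restriction}, the system $(E,V)=(F|_C,H^0(F|_C))$ is generated, and both $E$ and the kernel $N=N_F|_C$ are stable. Let $(E',V')$ be a proper subsystem. If $V'\ne0$, it generates a subsheaf of some rank $n_0\le\rk E'$ and degree $d_0$, with kernel contained in $N$. So
$$(\dim V'-n_0)\frac ds\le d_0\le n_0\frac dr .$$
Thus $\dim V'/\rk E'\le(r+s)/r$ in all cases. Moreover either $\mu(E')<\mu(E)$, or $E'=E$ and $V'\ne V$. Hence $(E,V)$ is $\alpha$-stable for every $\alpha>0$.

The construction works in families, so it gives a morphism $M(v)\to\Ga(r,d,r+s)$. It is injective by Proposition \ref{prop:restriction}(3). So is its differential, because the kernel of $\Ext^1(F,F)\to\Ext^1(F|_C,F|_C)$ is a quotient of $\Ext^1(F,F(-H))=0$. As $M(v)$ is projective, the morphism is a closed embedding. By Theorems \ref{thm:bound} and \ref{thm:equality}, its image is the locus where the underlying bundle is semistable. This locus is open, and it is the whole space for small $\alpha$.

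Finally, $H^0(F)^\vee\to H^0(N_F^\vee)$ is injective, hence bijective by Theorem \ref{thm:bound} for $v^D$. So the diagram commutes, and the same construction for $v^D$ gives the inverse maps.
\end{proof}

\begin{remark}\label{rem:beta}
The Brill--Noether number of the type $(r,2mc,r+s)$ is
$$mr^2+1-(r+s)(r+s')=mr^2+1-(mc-\ell)(mc'-\ell)=1-\ell^2-m\eps\le0 .$$
So the restrictions lie strictly above the expected curve, for every free vector $v$.
\end{remark}

\section{The density of exposed slopes}

In this section $\eps=0$. An admissible vector is then the same as a rational number $t$ with $mt(1-t)>1$, and it corresponds to the slope $\mu=2mt$. The points $P$ and $P^\dagger$ have height zero and abscissae $t$ and
$$t^\dagger=\frac1{m(1-t)} .$$
With these formulas Definition \ref{def:exposed} makes sense for real $t$. The height of the lower boundary of the quadrilateral is
\begin{equation}\label{eq:height}
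h_t(x)=\begin{cases}
m(t^\dagger-x)(x+1-t)&0\le x\le t^\dagger,\\
m(x-t^\dagger)(t-x)&t^\dagger\le x\le t,\\
m(x-t)(1-x+t^\dagger)&t\le x\le1.
\end{cases}
\end{equation}
Let $\mathcal R$ be the set of abscissae of root points in $(0,1)$. It is symmetric about $1/2$. For $x\in\mathcal R$ we denote by $q$ its denominator. Then $t$ is exposed if and only if
\begin{equation}\label{eq:criterion}
h_t(x)>q^{-2}\qquad\text{for all }x\in\mathcal R.
\end{equation}
We write $d_t(x)$ for the distance from $x$ to $\{t^\dagger,t\}$. The number $N(q)$ of solutions of $mb^2\equiv-1\pmod q$ is multiplicative in $q$, and it is at most twice the number of divisors of $q$. In particular
\begin{equation}\label{eq:tail}
\sum_{q\ge Q}N(q)q^{-2}=O(\log Q/Q)\qquad(Q\ge2),
\end{equation}
with an absolute constant.

The \emph{density} of a set of rational numbers in an interval $J$ is the limit, as $L\to\infty$, of its proportion among the fractions in $J$ with denominator at most $L$. We write $|\cdot|$ for Lebesgue measure.

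\begin{lemma}\label{lem:density}
Let $J$ be a compact interval on which $mt(1-t)>1$. If $J'\subset J$ is the set of exposed real numbers, then $J'\cap\mathbb Q$ has density $|J'|/|J|$. The same holds for free numbers.
\end{lemma}

\begin{proof}
Each $x\in\mathcal R$ excludes a finite union of intervals. There is a constant $\kappa$, depending on $J$ and $m$, such that $d_t(x)\le\kappa/q^2$ on these intervals. For exposed numbers this follows from \eqref{eq:height}. For free numbers the condition to be satisfied is
\begin{equation}\label{eq:free}
m\,|t-x|\,(1-|t-x|)>q^{-2}\qquad\text{for all }x\in\mathcal R,
\end{equation}
and the same is true. Farey fractions are equidistributed. So it suffices to prove that the fractions excluded by the $x$ with $q\ge Q$ have upper density tending to $0$ as $Q\to\infty$.

Let $x=b/q$ and $0<|u/w-x|\le\kappa/q^2$, with $1\le w\le L$. The integer $j=uq-wb$ satisfies $1\le|j|\le\kappa L/q$, and it determines $w$ modulo $q$. So $q\le\kappa L$, and there are at most $2\kappa(1+\kappa)L^2/q^2$ such fractions. Moreover only $O(L\log L)$ elements of $\mathcal R$ have denominator at most $L$. The map $t\mapsto t^\dagger$ is injective and multiplies denominators by at most $m$, so the same counts apply to $t^\dagger$, with $mL$ in place of $L$. The assertion now follows from \eqref{eq:tail}.
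\end{proof}

\begin{proposition}\label{prop:large}
For fixed $0<\eta<1/2$, the exposed numbers have density $1-O_\eta(\log m/m)$ in $[\eta,1-\eta]$.
\end{proposition}

\begin{proof}
We may assume $m\ge4/\eta^2$, so that $t^\dagger\le1/(\eta m)\le\eta/4$. For $x\ge(1+t)/2$ we have $h_t(x)\ge1$, by concavity. For the other values of $x$, formula \eqref{eq:height} gives $h_t(x)\ge m\eta\,d_t(x)/4$. So if \eqref{eq:criterion} fails, then $d_t(x)\le4/(\eta mq^2)$ for some $x\in\mathcal R$.

The numbers $t$ within this distance of some $x$ have total measure $O_\eta(1/m)$. If instead $t^\dagger$ is within this distance of $x$, then $1/q\le x\le2/(\eta m)$. Since $dt^\dagger/dt\ge1/m$, these numbers $t$ have total measure at most
$$\frac8\eta\sum_{q\ge\eta m/2}N(q)q^{-2}=O_\eta(\log m/m).$$
We conclude by Lemma \ref{lem:density}.
\end{proof}

\begin{proposition}\label{prop:eleven}
For $m=10$, the exposed numbers have density greater than $0.7$ in $[0.3,0.7]$.
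\end{proposition}

\begin{proof}
By Lemma \ref{lem:exposed}(2) the exposed rational numbers are symmetric about $1/2$, so we consider $J=[0.5,0.7]$. On $J$ we have
$$\tfrac15\le t^\dagger\le\tfrac13,\qquad 0.3\le t-t^\dagger\le0.37,\qquad dt/dt^\dagger\le2.5 .$$
The elements of $\mathcal R$ with $q<37$ are $\frac37,\frac1{11},\frac3{13},\frac6{19},\frac4{23}$ and their reflections about $1/2$. Taking the product over the primes $p$ for which $-10$ is a non-zero square, and using that primes $p\ge37$ are congruent to $\pm1$ modulo $6$, we get
$$\sum_{q\ge1}\frac{N(q)}{q^2}=\prod_p\frac{p^2+1}{p^2-1}
\le\frac{50}{48}\cdot\frac{122}{120}\cdot\frac{170}{168}\cdot\frac{362}{360}\cdot\frac{530}{528}\cdot\exp\Big(\sum_{j\ge6}\frac1{9j^2}\Big)<1.104 .$$
The terms with $q<37$ add up to more than $1.078$. Hence $T:=\sum_{q\ge37}N(q)q^{-2}<0.026$.

Suppose that $t\in J$ and $h_t(x)\le q^{-2}$. By \eqref{eq:height} we have $h_t(x)\ge1.5\,d_t(x)$, and $q\ge7$, so $d_t(x)<0.014$. Using \eqref{eq:height} again, we get $h_t(x)\ge2.8\,d_t(x)$ if $t^\dagger\le x\le t$, and $h_t(x)\ge6.1\,d_t(x)$ otherwise. Note that $1/2.8+1/6.1<0.53$. So there are two cases:
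\begin{itemize}
\item $x\in[0.48,0.72]$, and $t$ lies in an interval of length $0.53/q^2$ determined by $x$;
\item $x\in[0.18,0.35]$, and $t^\dagger$ lies in an interval of that length determined by $x$.
\end{itemize}
For $q<37$ the first case occurs only for $x=\frac47,\frac{13}{19}$, and the second only for $x=\frac3{13},\frac6{19}$. The numbers in $J$ which are not exposed therefore have measure at most
$$0.53\Big(\frac1{49}+\frac1{361}+T\Big)+2.5\cdot0.53\Big(\frac1{169}+\frac1{361}+\frac T2\Big)<0.06=0.3\,|J| .$$
We conclude by Lemma \ref{lem:density}.
\end{proof}

For $g\le9$ and $g=11$, the irreducible family of pairs $(S,C)$, with $C$ a primitive ample curve of genus $g$ on a K3 surface, dominates the moduli space $\mathcal M_g$ (\cite{Mu2}, \cite{MM}). Its very general member has Picard number one. So Theorem A applies to a very general curve of genus $11$, and Theorem C(2) follows.

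\begin{remark}
Let $C$ be a very general curve of genus $11$.

(1) For $t=3/5$ we have $t^\dagger=1/4$, so $d_t(x)\ge1/(5q)$ for all $x\in\mathcal R$. Hence $h_t(x)\ge0.3/q>q^{-2}$. So $(5,3,18)$ is exposed, and so is $(5,2,8)$. It follows that $\lambda_C(8)=13/5$, and that for small $\alpha$ the space $\Ga(5,40,13)_{\rm red}$ is a K3 surface. Its expected dimension is $-48$.

(2) Let $v=(7,3,13)$, so that $\eps=1$ and $v^\dagger=(23,4,7)$. The points of $Q(v)$ other than $P^\dagger$ have height greater than $23^{-2}$. Each $x\in\mathcal R$ with $q<23$ and $x\ne3/7$ has distance more than $0.05$ from the abscissae of the vertices, so $Q(v)$ has height greater than $1/40>q^{-2}$ there. Hence $v$ is exposed. So $\lambda_C(60/7)=20/7$ exceeds the value of the parabola by $1/49$, and $C$ has exactly one semistable bundle of rank $7$ and degree $60$ with $20$ independent sections.
\end{remark}

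\begin{proposition}\label{prop:small}
Let $g\in\{6,7,8,9,11\}$. If $v=(r,c,s)$ is free, every smooth curve of genus $g$ has a semistable bundle of rank $r$ and degree $2mc$ with at least $r+s$ independent sections. The free numbers have positive density in some interval.
\end{proposition}

\begin{proof}
The curves which carry such a bundle form a closed subset of $\mathcal M_g$, by semistable reduction and semicontinuity. By Proposition \ref{prop:restriction} this subset is dense. This proves the first claim.

Let $mt(1-t)>1$ and suppose that \eqref{eq:free} fails. We have $1-|t-x|>1/m$, $m\ge5$ and $q\ge2$, and these imply $|t-x|\le1.06/(mq^2)$. So the excluded numbers have measure at most $2.12\,\Sigma/m$, where $\Sigma=\sum_{q\ge2}N(q)q^{-2}$.

In the Euler product for $1+\Sigma$, the odd primes contribute at most $\frac35\,\zeta(2)^2/\zeta(4)=\frac32$. The prime $2$ contributes at most $\frac{35}{24}$, because $N(2)\le1$, $N(4)\le2$ and $N(2^j)\le4$. For $m=5$ it contributes $\frac54$. The excluded measure is thus less than $0.38$ for $m=5$ and less than $0.42$ for $m\ge6$. The interval $mt(1-t)>1$ has length $\sqrt{1-4/m}>0.44$. We conclude by applying Lemma \ref{lem:density} to a large compact subinterval.
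\end{proof}

Together with Remark \ref{rem:beta}, this completes the proof of Theorem C.

\end{document}
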